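\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\let\Re\relax \DeclareMathOperator{\Re}{Re}
\let\Im\relax \DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\dive}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Sp}{\mathbb S}
\newcommand{\LL}{\mathbb L}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\negl}{O(e^{-c\ell})}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Optimality of Logarithmic Decay for the Zaremba Boundary Condition under Geometric Control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cornilleau and Robbiano proved that waves with the Zaremba boundary condition, damped by a Neumann feedback, decay logarithmically. We show that the Geometric Control Condition does not improve this rate. In every dimension $d\ge3$, and for every rate faster than $1/\log t$, we construct a smooth metric on the ball, a smooth interface and a smooth feedback which controls every ray, such that some regular solution does not decay at that rate. In every dimension $d\geq2$, the exponential bound on the resolvent is attained along a convergent sequence of metrics for which every ray is controlled. The cause is a family of exponentially accurate quasimodes trapped by diffraction at the interface. We also deduce that observability fails for the wave and Schr\"odinger equations, even with an arbitrary finite loss of derivatives.
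\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{General background}

This paper concerns the rate at which a boundary feedback removes energy from a wave, when one part of the boundary carries a Dirichlet condition and the other a Neumann condition.

If the two parts have disjoint closures, the rate is governed by rays. Bardos, Lebeau and Rauch \cite{BLR} proved exponential decay under the \emph{Geometric Control Condition}, which asks that every ray meet the damping within a fixed time (see also \cite{RT}). With no condition on rays, regular solutions decay like a power of $1/\log t$, by the work of Lebeau \cite{Le2}, Lebeau and Robbiano \cite{LR} and Burq \cite{Bu}. The classical examples of such slow decay contain a stable closed ray which avoids the damping.

If the two parts meet along a hypersurface $\Gamma$ of the boundary, one speaks of the Zaremba condition. Multiplier methods give exponential decay in particular geometries \cite{KZ,BLM,CLO}. Cornilleau and Robbiano \cite{CR1} proved logarithmic decay in every smooth geometry by means of a Carleman estimate at $\Gamma$; see also Fu \cite{Fu} for conditions of Robin type. In \cite{CR2} they studied exponential decay for an internal damping under a modified control condition. That condition restricts the way in which rays meet $\Gamma$, and it requires certain curves inside $\Gamma$ to reach the damping as well. These works leave open how much decay the usual Geometric Control Condition provides.

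There are good reasons to expect that it provides a great deal. Dirichlet and Neumann walls reflect rays in the same way, so the rays do not see $\Gamma$. Waves are diffracted at $\Gamma$, but in the related setting of cones \cite{CT} diffraction traps only very weakly, as long as no two cone points are conjugate \cite{BW,HW}. One might therefore expect exponential decay, or at worst polynomial decay.

We prove that, in general, the condition provides \emph{no improvement at all} on the rate of \cite{CR1}. Two conjugate points of $\Gamma$ can exchange a wave for an exponentially long time, although every ray escapes in bounded time.

The proof combines several ideas with a history. Points at which all geodesics refocus are familiar in the study of eigenfunctions \cite{STZ}. We superpose Gaussian beams \cite{Ra} in their explicit form on the sphere. We recover a medium from the amplitude and phase of a prescribed wave, as is done in optics \cite{Ph}. Finally, we accumulate perturbations which are each adapted to one frequency, a device used for rough coefficients in \cite{CZ}.

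\subsection{Slow decay of waves}

Let $(M,G)$ be a smooth compact connected Riemannian manifold of dimension $d\ge2$. Assume that $\partial M$ is the disjoint union of two non-empty open sets $\partial M_D$, $\partial M_N$ and of their common boundary $\Gamma$, a smooth hypersurface of $\partial M$. For a non-negative, non-zero $a\in C_c^\infty(\partial M_N)$, consider
\begin{equation}\label{wave}
\left\{\begin{array}{ll}
(\partial_t^2-\Delta_G)u=0&\text{in }M\times\R^+,\\
u=0&\text{on }\partial M_D\times\R^+,\\
\partial_\nu u+a\,\partial_tu=0&\text{on }\partial M_N\times\R^+.
\end{array}\right.
\end{equation}
The energy is $E(u,t)=\frac12\int_M|\partial_tu|^2+|\nabla u|^2$. Let $H^1_D$ be the space of $H^1$ functions vanishing on $\partial M_D$, and give $H=H^1_D\times L^2$ the energy norm. Problem \eqref{wave} defines a contraction semigroup on $H$ with generator $\A_G(u_0,u_1)=(u_1,\Delta_Gu_0)$. Its domain is defined by $u_1\in H_D^1$, $\Delta_Gu_0\in L^2$, and $\partial_\nu u_0+au_1=0$ weakly on $\partial M_N$.

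By \cite[Proposition 1.1, Theorem 1 and Section 4]{CR1}, $\A_G$ has no spectrum on $i\R$ and, for all $\mu\in\R$, $j\ge1$ and $t\ge0$,
\begin{equation}\label{known}
\|(\A_G-i\mu)^{-1}\|\le Ce^{C|\mu|},\qquad
E(u,t)^{1/2}\le\frac{C_j}{\log(2+t)^j}\,\|(u,\partial_tu)_{|t=0}\|_{\D(\A_G^j)}.
\end{equation}

By a \emph{ray} we mean a unit speed generalized geodesic in the sense of Melrose and Sj\"ostrand \cite[Section 24.3]{Ho}. A point of a ray on $\partial M$ is \emph{nondiffractive} if the free geodesic with the same position and incoming velocity, in an extension of $M$, leaves $M$ at arbitrarily close times. Following \cite{BLR}, we say that the Geometric Control Condition holds in time $T$ if
\begin{equation}\label{GCC}\tag{GCC}
\text{every ray of length $T$ has a nondiffractive point in }\{a>0\}.
\end{equation}

Our spectral result is the following.

\begin{proposition}\label{spectral}
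Let $M$ be the closed unit ball of $\R^d$, $d\ge2$. There are a splitting of $\partial M$ and a feedback $a$ as above, and a time $T$, with the following properties.
\begin{enumerate}
\item There are $c>0$, numbers $\mu_k\to\infty$, and metrics $G_k$ converging in $C^\infty$ to a metric on $M$, such that the $G_k$ and their limit satisfy \eqref{GCC} and
\[
\|(\A_{G_k}-i\mu_k)^{-1}\|\ge e^{c\mu_k}.
\]
\item Let $d\ge3$, and let $\eps(\mu)>0$ be any function tending to $0$ as $\mu\to\infty$. There are a single smooth metric $G$ satisfying \eqref{GCC} and numbers $\mu_k\to\infty$ such that
\[
\|(\A_{G}-i\mu_k)^{-1}\|\ge e^{\eps(\mu_k)\mu_k}.
\]
\end{enumerate}
\end{proposition}

The same construction shows that the decay rate in \eqref{known} is optimal under geometric control.

\begin{theorem}\label{decay}
Let $d\ge3$, and let $M$, $\partial M_D$, $a$, $T$ be as in Proposition \ref{spectral}. Let $\varphi(t)>0$ be any function tending to $+\infty$ as $t\to\infty$. There is a smooth metric $G$ on $M$ satisfying \eqref{GCC} such that, for every $j\ge1$, some solution of \eqref{wave} with initial data in $\D(\A_G^j)$ satisfies
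\[
\limsup_{t\to\infty}\ \big(\varphi(t)\log t\big)^j\,E(u,t)^{1/2}=+\infty .
\]
\end{theorem}

In particular, \eqref{GCC} implies neither polynomial decay nor decay like $(\log t)^{-j-\delta}$, $\delta>0$, for data in $\D(\A_G^j)$. In our examples $\partial M_D$ consists of two balls, which may be taken as small as one wishes.

\subsection{Quasimodes for the Zaremba boundary condition}

Both results come from a construction in dimension two.

\subsubsection{Notations}

We write $P_g$ for the operator $-\Delta_g$ with the Zaremba condition, that is, the self-adjoint operator of the form $\int|\nabla u|_g^2$ on $H^1_D$. The large parameter is
\[
\ell\in\LL:=\{\tfrac12,\tfrac52,\tfrac92,\dots\},\qquad\text{and we put }\lambda=\sqrt{\ell(\ell+1)} .
\]
A family of smooth functions or tensors on a compact set is \emph{negligible}, written $\negl$, if there is $c>0$ such that each of its derivatives is bounded by a constant times $e^{-c\ell}$. The value of $c$ may decrease from line to line.

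On a sphere $\Sp$ we use the colatitude $r\in[0,\pi]$ and the longitude $\theta\in[-\pi,\pi]$. The poles $r=0$ and $r=\pi$ are called $p_1$ and $p_2$, and $\sigma$ is the reflection $\theta\mapsto-\theta$. The hemisphere $\Sigma=\{0\le\theta\le\pi\}$ carries the Zaremba condition with
\[
\partial\Sigma_N=\{\theta=0,\ 0<r<\pi\},\qquad \partial\Sigma_D=\{\theta=\pi,\ 0<r<\pi\}.
\]
Finally, $\theta_1=2\pi/3$, and $K\subset\Sp$ is the closed lune $\{|\theta|\le\theta_1\}$, poles included.

\subsubsection{Exponentially accurate quasimodes}

\begin{theorem}\label{quasi}
There is a smooth $\sigma$-invariant metric $g_0$ on a sphere $\Sp$ with the following properties.
\begin{enumerate}
\item No complete geodesic of $g_0$ is contained in $K$.
\item Let $V$ be a neighborhood of $K$. There is $c>0$ and, for all large $\ell\in\LL$, there are a smooth $\sigma$-invariant metric $g_\ell$ on $\Sp$ and a non-zero function $U_\ell\in\D(P_{g_\ell})$ on $\Sigma$, supported in $V$, such that
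\[
g_\ell\to g_0\ \text{ in }C^\infty,\qquad \|(P_{g_\ell}-\lambda^2)U_\ell\|_{L^2(\Sigma)}\le e^{-c\ell}\|U_\ell\|_{L^2(\Sigma)} .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The mechanism can be seen on the round hemisphere, where
\[
(\sin r)^{-1/2}\sin\big((\ell+\tfrac12)r\big)\cos(\theta/2)
\]
is a Zaremba eigenfunction. This wave enters a pole and leaves it with the same angular profile, whereas a ray arriving along the meridian $\theta$ leaves along the meridian $\pi-\theta$. We shall find profiles with the same property which vanish for $\theta\ge\theta_1$. Using different profiles at the two poles makes the rays drift out of $K$ while the wave stays there.
\end{remark}

\begin{remark}
The metrics $g_\ell$ must depend on $\ell$ in our construction, since the two profiles have to be matched beyond all orders in $1/\ell$. In dimension $d\ge3$ the interface has positive dimension, so different frequencies can use different parts of it. This is how we obtain a single metric.
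\end{remark}

Section 2 is devoted to Theorem \ref{quasi}. Proposition \ref{spectral} and Theorem \ref{decay} are deduced from it in Section 3. Section 4 treats internal damping and observability, and states what remains open. Two technical lemmas are proved in the appendices.

\section{Proof of Theorem \ref{quasi}}

\subsection{Two angular profiles}

For a smooth function $w$ vanishing near $-\infty$, define the Abel transform
\[
Iw(x)=\int_{-\infty}^x\frac{w(t)}{\sqrt{x-t}}\,dt=\int_0^\infty\frac{w(x-s)}{\sqrt s}\,ds .
\]
It is smooth, $(Iw)'=I(w')$, and $I(Iw')=\pi w$. We call \emph{profile} a function
\[
f(\theta)=(Iw)(\cos\theta),\quad|\theta|\le\pi,\qquad\text{where $w\in C_c^\infty(-1,1)$ is real and even.}
\]
A profile is even and vanishes near $\pm\pi$. We extend it smoothly to $\R$ by $f(\theta+2\pi)=-f(\theta)$.

\begin{lemma}\label{spectrum}
Every profile can be written $f=\sum_{\nu\in\LL}f_\nu\cos\nu\theta$ with rapidly decreasing real coefficients.
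\end{lemma}

\begin{proof}
As $f$ is smooth, even and antiperiodic, it has such an expansion over all $\nu=k+\frac12$, $k\in\N$. Let $L_k$ be the Legendre polynomial of degree $k$. The Dirichlet--Mehler formula \cite[Section 4.8]{Sz} reads
\[
\int_0^{\arccos t}\frac{\cos((k+\frac12)\theta)}{\sqrt{\cos\theta-t}}\,d\theta=\frac{\pi}{\sqrt2}L_k(t).
\]
Hence $\int_0^\pi f(\theta)\cos((k+\frac12)\theta)\,d\theta=\frac\pi{\sqrt2}\int wL_k$. This vanishes for odd $k$, since $w$ is even.
\end{proof}

\begin{lemma}\label{profiles}
There are $\theta_2\in(\pi/2,\pi)$, profiles $f_1,f_2,\psi$, and an odd increasing smooth diffeomorphism $R$ of $[-\pi,\pi]$, equal to the identity near $\pm\pi$, such that:
\begin{enumerate}
\item[(a)] $f_j>0$ on $[0,\theta_j)$ and $f_j=0$ on $[\theta_j,\pi]$; the profile $\psi$ vanishes near $[\theta_2,\pi]$ and $\int_0^\pi f_2\psi>0$;
\item[(b)] $f_1=(R')^{1/2}\,f_2\circ R$, and $R(\theta)=\theta+\theta_2-\theta_1$ near $\theta_1$;
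\item[(c)] $R(\theta)+R(\pi-\theta)<\pi$ for $\pi-\theta_1\le\theta\le\theta_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: a pair related by scaling.} Let $w(t)=e^{-1/(1-t^2)}$ for $|t|<1$, $w=0$ elsewhere, and $F=Iw$. Then $F>0$ on $(-1,\infty)$, $F'>0$ on $(-1,0)$, and $F(y)\ge cy^{-1/2}$ for $y\ge1$. For $0<s<1$, the function $F(\cos\theta/s)$ is a profile. For $\cos\theta\ge-s$ we have
\[
\int_\theta^\pi F\Big(\frac{\cos\alpha}s\Big)^2d\alpha=s\,n_s\Big(\frac{\cos\theta}s\Big),\qquad n_s(y):=\int_{-1}^y\frac{F(t)^2}{\sqrt{1-s^2t^2}}\,dt .
\]
Put $s_1=1/2$. Since $n_s(1/s)\to\infty$ as $s\to0$, we can fix $s_2<s_1$ with $n_{s_2}(1/s_2)>n_{s_1}(1/s_1)$. As $n_{s_2}\le n_{s_1}$ on $[-1,1]$, this gives
\begin{equation}\label{domination}
\frac{n_{s_2}(y)}{n_{s_2}(1/s_2)}<\frac{n_{s_1}(y)}{n_{s_1}(1/s_1)}\qquad\text{for }-1<y\le1 .
\end{equation}
Set $\theta_2=\arccos(-s_2)$, and note that $\theta_1=\arccos(-s_1)$. Let $f_1$ and $f_{2,0}$ be the positive multiples of $F(\cos\theta/s_1)$ and $F(\cos\theta/s_2)$ with norm one in $L^2(0,\pi)$. Define a homeomorphism $R_0:[0,\theta_1]\to[0,\theta_2]$ by
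\begin{equation}\label{transport}
\int_\theta^{\theta_1}f_1^2=\int_{R_0(\theta)}^{\theta_2}f_{2,0}^2 .
\end{equation}
By \eqref{domination}, $\cos R_0(\theta)>(s_2/s_1)\cos\theta$ for $\pi-\theta_1\le\theta<\theta_1$, and equality holds at $\theta_1$. Adding the inequalities at $\theta$ and $\pi-\theta$, we obtain $\cos R_0(\theta)+\cos R_0(\pi-\theta)>0$. Thus $R_0$ satisfies (c).

\emph{Step 2: correction near the edge.} Write $f_{2,0}=(Iw_0)(\cos\theta)$, where $w_0$ is a multiple of $w(\cdot/s_2)$. Near $x=-s_2$, put
\[
\Phi(x)=f_1(\arccos x+\theta_1-\theta_2).
\]
This function vanishes to the left of $-s_2$ and has positive derivative just to its right. Hence $w_*=\pi^{-1}I\Phi'$ is smooth, vanishes to the left of $-s_2$, is positive just to its right, and satisfies $Iw_*=\Phi$ near $-s_2$.

Choose a smooth $\zeta$ with values in $[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For small $\delta>0$, set
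\[
w_\delta(t)=w_0(t)+\zeta\Big(\frac{s_2-|t|}\delta\Big)\big(w_*(-|t|)-w_0(t)\big).
\]
Then $w_\delta$ is smooth, even, positive on $(-s_2,s_2)$ and zero elsewhere, and $w_\delta\to w_0$ uniformly as $\delta\to0$.

Let $v=w(2\,\cdot/s_2)$ and $\psi=(Iv)(\cos\theta)$. Since $\int_0^\pi f_{2,0}\psi>0$, there are numbers $\tau_\delta\to0$ such that
\[
f_{2,\delta}=\big(I(w_\delta+\tau_\delta v)\big)(\cos\theta)
\]
has norm one in $L^2(0,\pi)$. For small $\delta$, $w_\delta+\tau_\delta v$ is positive on $(-s_2,s_2)$, so $f_{2,\delta}$ satisfies (a). By construction, $f_{2,\delta}(\theta+\theta_2-\theta_1)=f_1(\theta)$ near $\theta_1$.

Define $R_\delta$ by \eqref{transport} with $f_{2,\delta}$ in place of $f_{2,0}$. It is a translation near $\theta_1$ and satisfies $R_\delta(0)=0$. On $[0,\theta_1)$ it solves $R_\delta'=f_1^2/(f_{2,\delta}\circ R_\delta)^2$. Hence it is smooth, and so is its odd extension. As $\delta\to0$, the distribution functions of $f_{2,\delta}^2$ converge uniformly to that of $f_{2,0}^2$, which is strictly monotone on $[0,\theta_2]$. Therefore $R_\delta\to R_0$ uniformly, and (c) holds for small $\delta$.

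We fix such a $\delta$, put $f_2=f_{2,\delta}$, and extend $R_\delta$ to a diffeomorphism $R$ with the required properties.
\end{proof}

\subsection{The limit metric and its geodesics}

Consider the two round metrics
\[
g^1=dr^2+\sin^2r\,d\theta^2,\qquad g^2=dr^2+\sin^2r\,R'(\theta)^2d\theta^2 .
\]
We give $\Sp$ the smooth structure in which $(r,\theta)$ are polar coordinates at $p_1$, and $(\pi-r,R(\theta))$ are polar coordinates at $p_2$. Let $\chi(r)$ be smooth with values in $[0,1]$, equal to $0$ for $r\le\pi/3$ and to $1$ for $r\ge2\pi/3$. Define
\begin{equation}\label{g0}
g_0=dr^2+\frac{\sin^2r}{\big(1-\chi(r)+\chi(r)R'(\theta)^{-1/2}\big)^{4}}\,d\theta^2 .
\end{equation}
This is a smooth $\sigma$-invariant metric on $\Sp$. It equals $g^1$ for $r\le\pi/3$, equals $g^2$ for $r\ge2\pi/3$, and equals both wherever $R'=1$.

\begin{proof}[Proof of Theorem \ref{quasi}, part 1]
The meridians are geodesics of $g_0$. Suppose that a complete geodesic $\gamma$ lies in $K$.

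Assume first that $\gamma$ never meets a pole. Then it is nowhere tangent to a meridian, so $\theta$ is monotone along $\gamma$ and has a limit $\theta_\infty$. A sequence of time translates of $\gamma$ converges to a complete geodesic contained in the closed meridian $\theta=\theta_\infty$. This is impossible, since a geodesic running along a meridian leaves it at a pole.

Hence $\gamma$ is a succession of meridians, which we record by the value of $|\theta|$. If $\gamma$ leaves $p_1$ along $\theta$, it leaves $p_2$ along $R^{-1}(\pi-R(\theta))$. It then leaves $p_1$ again along
\[
\Pi(\theta)=\pi-R^{-1}(\pi-R(\theta)).
\]
All these meridians lie in $K$, so $\Pi^k(\theta)\in[\pi-\theta_1,\theta_1]$ for $k\ge1$. The map $\Pi$ is continuous and increasing. The sequence $\Pi^k(\theta)$ is therefore monotone, and it converges to a fixed point $\theta_\infty$ in that interval. But then $R(\theta_\infty)+R(\pi-\theta_\infty)=\pi$, which contradicts Lemma \ref{profiles}(c).
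\end{proof}

\subsection{Waves on the round hemisphere}

Fix $0<r_0<\pi/8$ and let $\mathcal B=[r_0,\pi-r_0]\times[-\pi,\pi]$. Put
\[
\beta(r,\alpha)=\sin r\cos\alpha-i\cos r .
\]
This is the restriction to the unit sphere of a complex linear form $x_1-ix_3$. For $|\alpha|<\pi/2$, the principal power $\beta^\ell$ is thus the restriction of a harmonic function homogeneous of degree $\ell$, and so $(\Delta_{g^1}+\lambda^2)\beta^\ell=0$.

For small $\eta>0$, let $\kappa\in C_c^\infty(-\eta,\eta)$ be real, even, and equal to $1$ on $[-\eta/2,\eta/2]$. We superpose the beams $\beta^\ell$ by setting
\begin{equation}\label{beam}
B_\ell f(r,\theta)=\sqrt{\frac\ell{2\pi}}\int\kappa(\alpha)\,\beta(r,\alpha)^\ell f(\theta-\alpha)\,d\alpha .
\end{equation}

\begin{lemma}\label{hemisphere}
Let $\eta$ be small enough, depending on $r_0$, and let $f$ be a profile.
\begin{enumerate}
\item[(a)] $B_\ell f$ is even in $\theta$, and $(\Delta_{g^1}+\lambda^2)B_\ell f$ is negligible on $\mathcal B$.
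\item[(b)] As $\ell\to\infty$, in $C^\infty(\mathcal B)$,
\[
e^{-i\ell(r-\pi/2)}B_\ell f\to e^{i(r-\pi/2)/2}(\sin r)^{-1/2}f(\theta).
\]
\item[(c)] There is a function $E_\ell f\in\D(P_{g^1})$ on the round hemisphere, linear in $f$, such that $P_{g^1}E_\ell f=\lambda^2E_\ell f$ and
\[
|E_\ell f-\Re B_\ell f|+|\partial_r(E_\ell f-\Re B_\ell f)|\le Ce^{-c\ell}\quad\text{on }\mathcal B\cap\Sigma .
\]
\end{enumerate}
\end{lemma}

The proof is in Appendix A. Part (c) says that $\Re B_\ell f$ continues through the poles without radiating in new directions. It is here that Lemma \ref{spectrum} and the Zaremba condition are used.

\subsection{Gluing the two waves}

The next lemma produces a metric in which a prescribed wave is an exact solution.

\begin{lemma}\label{inverse}
Let $A>0$, $S$, $m$ be smooth real functions on a surface, with $dS\wedge dm\ne0$. Put
\[
\mathfrak g=dS^2+A^{-4}dm^2,\qquad \rho=1-\frac{\Delta_{\mathfrak g}A}{\lambda^2A}.
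\]
If $\rho>0$, then $(\Delta_{\rho\mathfrak g}+\lambda^2)(Ae^{i\lambda S})=0$.
\end{lemma}

\begin{proof}
In the coordinates $(S,m)$ the area element of $\mathfrak g$ is $A^{-2}dS\,dm$, and $\nabla S=\partial_S$. Hence $|\nabla S|=1$ and $\dive(A^2\nabla S)=0$. It follows that
\[
\Delta_{\mathfrak g}(Ae^{i\lambda S})=(\Delta_{\mathfrak g}A-\lambda^2A)e^{i\lambda S}=-\lambda^2\rho Ae^{i\lambda S}.
\]
In dimension two, $\Delta_{\rho\mathfrak g}=\rho^{-1}\Delta_{\mathfrak g}$.
\end{proof}

Let $V$ be a neighborhood of $K$. We choose $r_0$, and then $\eta$, so small that Lemma \ref{hemisphere} applies, that $\theta_1+5\eta<\pi$, and that
\begin{gather}
\{r\le2r_0\}\cup\{r\ge\pi-2r_0\}\cup\{|\theta|\le\theta_1+\eta\}\subset V,\label{support}\\
R'=1\text{ on }[\theta_1-5\eta,\theta_1+5\eta],\qquad\psi=0\text{ on }[\theta_2-5\eta,\pi].\label{edge}
\end{gather}
With a small real parameter $\tau$, define on $\mathcal B$
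\[
u_1=B_\ell f_1,\qquad u_2(r,\theta)=B_\ell(f_2+\tau\psi)(r,R(\theta)).
\]
Then $(\Delta_{g^j}+\lambda^2)u_j=\negl$, uniformly in $\tau$. The operator $B_\ell$ is a convolution in $\theta$ whose kernel is supported in $(-\eta,\eta)$. So Lemma \ref{profiles}(b) and \eqref{edge} give the exact identities
\begin{equation}\label{agree}
u_1=u_2\ \text{ for }|\theta|\ge\theta_1-4\eta,\qquad u_1=u_2=0\ \text{ for }|\theta|\ge\theta_1+\eta .
\end{equation}
We shall pass from $u_1$ to $u_2$ inside the rectangles
\[
Q=\{\tfrac\pi4\le r\le\tfrac{3\pi}4,\ |\theta|\le\theta_1-\eta\},\qquad
Q'=\{\tfrac\pi3\le r\le\tfrac{2\pi}3,\ |\theta|\le\theta_1-4\eta\}.
\]
We call \emph{edge strip} the set $Q\cap\{|\theta|\ge\theta_1-4\eta\}$. On it, $g_0=g^1=g^2$.

\subsubsection{Amplitudes, phases and fluxes}

The profile $f_1$ is bounded below on $Q$, and so is $(f_2+\tau\psi)\circ R$ for small $\tau$. By Lemma \ref{hemisphere}(b), for large $\ell$ we can write on $Q$
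\[
u_j=A_je^{i\lambda S_j},\qquad A_j>0,
\]
choosing the branch for which $\lambda S_j-(\ell+\frac12)(r-\frac\pi2)\to0$. The functions $A_j$ and $S_j$ are even in $\theta$. On the edge strip, $A_1=A_2$ and $S_1=S_2$. Moreover, in $C^\infty(Q)$ and uniformly in $\tau$,
\begin{equation}\label{limits}
S_j\to r-\frac\pi2,\qquad A_1\to\frac{f_1}{\sqrt{\sin r}},\qquad A_2\to\frac{(f_2+\tau\psi)\circ R}{\sqrt{\sin r}} .
\end{equation}

Let $*_j$ be the Hodge star of $g^j$, for the orientation $dr\wedge d\theta$. Define the current $J_j$ and the flux $m_j$ by
\[
J_j=A_j^2*_jdS_j,\qquad m_j(r,\theta)=\int_{\{r\}\times[0,\theta]}J_j .
\]
The function $m_j$ is odd in $\theta$. The form $dJ_j$ equals $\lambda^{-1}\Im(\bar u_j\Delta_{g^j}u_j)$ times the area form, so it is negligible. The pull-back of $J_j$ to the line $\theta=0$ vanishes, because $S_j$ is even. Stokes' formula therefore gives
\begin{equation}\label{stream}
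dm_j=J_j+\negl\qquad\text{on }Q .
\end{equation}

On the part of the edge strip where $\theta>0$, we have $J_1=J_2$. So $m_2-m_1$ is independent of $\theta$ there, and its derivative in $r$ is negligible. Its value at $r=\pi/2$ is a continuous function of $\tau$. By \eqref{limits} and Lemma \ref{profiles}(b), this function converges uniformly to
\[
\int_0^\pi\big(2\tau f_2\psi+\tau^2\psi^2\big),
\]
which changes sign at $\tau=0$. Hence it vanishes at some $\tau=\tau_\ell$, with $\tau_\ell\to0$. From now on we take this value of $\tau$. Then
\begin{equation}\label{flux}
m_2-m_1=\negl\ \text{ on the edge strip},\qquad m_j\to\int_0^\theta f_1^2\ \text{ in }C^\infty(Q).
\end{equation}

\subsubsection{Construction of $g_\ell$}

On $Q$, put
\[
(A,S,m)=(1-\chi)(A_1,S_1,m_1)+\chi\,(A_2,S_2,m_2),\qquad u=Ae^{i\lambda S}.
\]
By \eqref{limits}, \eqref{flux} and the identity $f_2\circ R=(R')^{-1/2}f_1$, we have in $C^\infty(Q)$
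\[
dS\to dr,\qquad dm\to f_1^2\,d\theta,\qquad A\to\frac{f_1}{\sqrt{\sin r}}\big(1-\chi+\chi(R')^{-1/2}\big).
\]
So Lemma \ref{inverse} applies for large $\ell$. Comparison with \eqref{g0} shows that $\mathfrak g\to g_0$, and hence $\rho\to1$, in $C^\infty(Q)$. Thus $\hat g=\rho\mathfrak g$ is a $\sigma$-invariant metric on $Q$ with
\begin{equation}\label{exact}
(\Delta_{\hat g}+\lambda^2)u=0,\qquad\hat g\to g_0\ \text{ in }C^\infty(Q).
\end{equation}

We claim that
\begin{equation}\label{outside}
\hat g=g_0+\negl\qquad\text{on }Q\setminus Q'.
\end{equation}
The set $Q\setminus Q'$ is covered by $\{r\le\pi/3\}$, $\{r\ge2\pi/3\}$ and the edge strip. On each of these pieces there is $j$ such that $g_0=g^j$, $(A,S)=(A_j,S_j)$ and, by \eqref{flux}, $m=m_j+\negl$. Let $|dS|$ be the norm of $dS$ for $g_0$. By \eqref{stream},
\[
\mathfrak g=dS^2+(*_jdS)^2+\negl=|dS|^2g_0+\negl .
\]
On the other hand, the real part of $u_j^{-1}(\Delta_{g^j}+\lambda^2)u_j=\negl$ reads
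\[
\frac{\Delta_{g_0}A}{\lambda^2A}=|dS|^2-1+\negl .
\]
Since $\Delta_{\mathfrak g}A=|dS|^{-2}\Delta_{g_0}A+\negl$, we get $\rho=|dS|^{-2}+\negl$. This proves \eqref{outside}.

Choose a smooth function $\zeta$, even in $\theta$, supported in the interior of $Q$ and equal to $1$ near $Q'$. Define on $\Sp$
\[
g_\ell=g_0+\zeta\,(\hat g-g_0).
\]
These metrics are smooth and $\sigma$-invariant, and they converge to $g_0$ in $C^\infty$. By \eqref{outside}, $g_\ell-\hat g$ is negligible on $Q$.

Extend $u$ to $\mathcal B$ by $u_1$ for $r\le\pi/3$, by $u_2$ for $r\ge2\pi/3$, and by their common value \eqref{agree} for $|\theta|\ge\theta_1-4\eta$. These definitions agree on overlaps, so $u$ is smooth and even in $\theta$. We have
\begin{equation}\label{band}
(\Delta_{g_\ell}+\lambda^2)u=\negl\qquad\text{on }\mathcal B .
\end{equation}
Indeed, on $Q$ this follows from \eqref{exact}, as each derivative of $u$ grows at most polynomially in $\ell$. Near any point outside $Q$, either $u=0$, or $u=u_j$ and $g_\ell=g^j$ for some $j$.

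\subsection{End of the proof}

It remains to continue $\Re u$ up to the poles. Let $\zeta_1(r)$ be a smooth function equal to $1$ near $[0,r_0]$ and supported in $[0,2r_0)$. Put $\zeta_2(r)=\zeta_1(\pi-r)$ and
\[
E^1=E_\ell f_1,\qquad E^2(r,\theta)=E_\ell(f_2+\tau_\ell\psi)(r,R(\theta)).
\]
Define on $\Sigma$
\[
U_\ell=\zeta_1E^1+\zeta_2E^2+(1-\zeta_1-\zeta_2)\Re u .
\]
On the support of $\zeta_j$ we have $g_\ell=g^j$, and $E^j$ is a Zaremba eigenfunction of that metric. The function $u$ is even in $\theta$ and vanishes near $\theta=\pi$, and the cut-offs depend only on $r$. Hence $U_\ell\in\D(P_{g_\ell})$. Its support lies in $V$ by \eqref{support} and \eqref{agree}. Furthermore,
\[
(\Delta_{g_\ell}+\lambda^2)U_\ell=(1-\zeta_1-\zeta_2)(\Delta_{g_\ell}+\lambda^2)\Re u+\sum_{j=1}^2[\Delta_{g^j},\zeta_j]\,(E^j-\Re u_j).
\]
The commutators are first order operators in $r$ alone. So the right-hand side is bounded by $Ce^{-c\ell}$, by \eqref{band} and Lemma \ref{hemisphere}(c). Finally, for $2r_0\le r\le\pi/3$, Lemma \ref{hemisphere}(b) gives
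\[
U_\ell=(\sin r)^{-1/2}f_1(\theta)\cos\big((\ell+\tfrac12)(r-\tfrac\pi2)\big)+o(1).
\]
Thus $\|U_\ell\|_{L^2}$ is bounded below, and Theorem \ref{quasi} is proved. \qed

\section{Proof of Theorem \ref{decay}}

\subsection{Geometric control}\label{geometry}

Put $n=d-2\ge0$. We work in $\Sp\times\R^n$, with the variable $z\in\R^n$, the reflection $\sigma$ acting on the first factor, and the metric $G_0=g_0+|dz|^2$. Balls in $\R^n$ are denoted by $B(z,\delta)$.

\begin{lemma}\label{escape}
There are a compact $\sigma$-invariant neighborhood $\mathcal V$ of $K\times\{0\}$ and numbers $T,\eps_0>0$ such that, whenever $\|G-G_0\|_{C^2}\le\eps_0$, no $G$-geodesic of length $T$ is contained in $\mathcal V$.
\end{lemma}

\begin{proof}
Otherwise there are metrics converging to $G_0$ in $C^2$, and geodesics of these metrics whose lengths tend to infinity and which lie in neighborhoods shrinking to $K\times\{0\}$. Parametrize each geodesic from its midpoint. A subsequence converges to a complete $G_0$-geodesic in $K\times\{0\}$, contrary to part 1 of Theorem \ref{quasi}.
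\end{proof}

\paragraph{The manifold.}
Let $\hat M=\Sigma\times\R^n$ and $K_0=(K\cap\Sigma)\times\{0\}$. Choose a closed disc $D\subset\Sigma$ with smooth boundary which is a small neighborhood of $K\cap\Sigma$ relative to $\Sigma$. Its boundary follows $\partial\Sigma_N$, continues a little beyond $p_1$ and $p_2$, and closes up through the interior of $\Sigma$.

If $n=0$, let $M=D$. If $n\ge1$, let $M$ be the product of $D$ with a small closed ball centered at $0$, with its edge rounded off from the inside. Then $M$ is diffeomorphic to the closed unit ball of $\R^d$ and coincides with $\hat M$ near $K_0$. We make the choices small enough that $M\subset\mathcal V$.

Let $F$ be the closure of $\partial M\setminus\partial\hat M$. It is compact and disjoint from $K_0$. Near any point of $\partial M\setminus F$, the manifolds $M$ and $\hat M$ coincide.

\paragraph{The splitting and the feedback.}
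Let $\partial M_D$ be the union of two small smooth open balls in $\partial\Sigma_D\times\R^n$, whose closures are disjoint and contained in $\partial M\setminus F$. We choose the $j$-th ball to coincide with $\partial\Sigma_D\times\R^n$ near $(p_j,0)$. Let $\Gamma$ be the boundary of $\partial M_D$, and let $\partial M_N$ be the rest of $\partial M$. Choose a smooth function $a\ge0$ on $\partial M$ which is positive on $F$ and vanishes near $\overline{\partial M_D}\cup K_0$.

There are then a neighborhood $V$ of $K$ and $\delta>0$ such that, near the compact set
\[
\mathcal K=(\overline V\cap\Sigma)\times\overline{B(0,\delta)},
\]
the feedback vanishes, $M$ coincides with $\hat M$, and $\partial M_D$ coincides with $\partial\Sigma_D\times\R^n$. We also take $\mathcal K$ inside the interior of $\mathcal V$. We apply Theorem \ref{quasi} with this $V$.

\begin{lemma}\label{control}
Let $G$ be a smooth $\sigma$-invariant metric on $\Sp\times\R^n$ with $\|G-G_0\|_{C^2}\le\eps_0$. Then $(M,G)$ satisfies \eqref{GCC}.
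\end{lemma}

\begin{proof}
Suppose that a ray $\gamma$ of length $T$ has no nondiffractive point in $\{a>0\}$. The covariant acceleration of a ray is a measure. It is carried by the transversal reflections and by the times at which the ray glides along a strictly convex direction of the boundary. All these points are nondiffractive. So $\gamma$ is an ordinary geodesic near every time at which it lies in the interior of $M$ or in $\{a>0\}$.

At the remaining times, $\gamma$ lies in $\partial M\setminus F$. There the boundary is the fixed set of the isometry $\sigma$. In Fermi coordinates, with $x$ the distance to the boundary, the metric is even in $x$. Hence $e=x^2+\dot x^2$ satisfies $|\dot e|\le Ce$ along rays. Locally, therefore, either $\gamma$ is a geodesic lying in the boundary, or it meets the boundary only transversally. In both cases it is a geodesic of $\Sp\times\R^n$ folded by $\sigma$.

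Unfolding $\gamma$, we obtain a geodesic of length $T$ in $M\cup\sigma(M)\subset\mathcal V$. This contradicts Lemma \ref{escape}.
\end{proof}

\subsection{Proof of Proposition \ref{spectral}}

We shall construct non-zero functions $u\in\D(P_G)$ supported in $\mathcal K$ for which $(P_G-\mu^2)u$ is very small. For such a function $au=0$ on $\partial M$, so $\mathcal U=(u,i\mu u)$ belongs to $\D(\A_G)$. Moreover $(\A_G-i\mu)\mathcal U=(0,(\mu^2-P_G)u)$ and $\|\mathcal U\|_H\ge\mu\|u\|_{L^2}$. Hence
\begin{equation}\label{link}
\frac{\|(\A_G-i\mu)\mathcal U\|_H}{\|\mathcal U\|_H}\le\frac{\|(P_G-\mu^2)u\|_{L^2}}{\mu\|u\|_{L^2}} .
\end{equation}
For $d=2$, part 1 of the proposition follows at once from \eqref{link}, Theorem \ref{quasi} and Lemma \ref{control}, with $G=g_\ell$ and $\mu=\lambda$. We now assume $n\ge1$.

\paragraph{One frequency.}
A small well confines the wave in the variable $z$. The following standard estimate is proved in Appendix B.

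\begin{lemma}\label{well}
Let $B=B(z_*,\delta_*)$. Let $W\ge1$ be smooth and non-constant on $B$, and equal to $1$ outside $B(z_*,\delta_*/4)$. There is $c>0$ such that, for all large $\lambda$, there are $\mu\in[c\lambda,\lambda]$ and a non-zero $Z\in C_c^\infty(B)$ with
\[
\big\|-W^{-1}\dive(W\nabla Z)+\lambda^2W^{-1}Z-\mu^2Z\big\|_{L^2}\le e^{-c\lambda}\|Z\|_{L^2}.
\]
\end{lemma}

Suppose that $B\subset B(0,\delta)$ and that $G=W(z)g_\ell+|dz|^2$ on $\Sp\times B$. The function $u=U_\ell\otimes Z$ is supported in $\mathcal K$ and belongs to $\D(P_G)$. The volume element of $G$ is $W\,d\mathrm{vol}_{g_\ell}\,dz$, so
\[
P_Gu=(P_{g_\ell}U_\ell)\otimes W^{-1}Z-U_\ell\otimes W^{-1}\dive(W\nabla Z).
\]
By Theorem \ref{quasi} and Lemma \ref{well}, there are $c_*>0$ and $\ell_*$ such that
\begin{equation}\label{slab}
\|(P_G-\mu^2)u\|_{L^2}\le e^{-c_*\mu}\|u\|_{L^2}\qquad\text{for }\ell\ge\ell_* .
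\end{equation}
The constants $c_*$ and $\ell_*$ depend on $B$ and $W_{|B}$, but not on the metric outside $\Sp\times B$.

Take $B=B(0,\delta)$, a fixed $W$ close to $1$ in $C^2$, and the metrics $Wg_\ell+|dz|^2$ with $\ell\to\infty$. Then \eqref{slab}, \eqref{link} and Lemma \ref{control} give part 1.

\paragraph{Infinitely many frequencies.}
Choose balls $B_k=B(z_k,\delta_k)$, $k\ge1$, such that the balls $B(z_k,2\delta_k)$ are pairwise disjoint and contained in $B(0,\delta)$. Let $\zeta_k\in C_c^\infty(B(z_k,2\delta_k))$ take values in $[0,1]$ and equal $1$ on $B_k$. Given a small $\eps_1>0$, choose non-negative, non-zero functions $w_k\in C_c^\infty(B(z_k,\delta_k/4))$ with $\|w_k\|_{C^{k+2}}\le2^{-k}\eps_1$.

Let $c_k$ be the constant in \eqref{slab} for the ball $B_k$ and the function $1+w_k$. Only now do we choose the frequencies. We take $\ell_k\in\LL$ so large that \eqref{slab} holds and, with $\mu_k$ the corresponding value of $\mu$,
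\[
\mu_k\ge k,\qquad\eps(\mu_k)\le c_k,\qquad\|\zeta_k(z)(g_{\ell_k}-g_0)\|_{C^{k+2}}\le2^{-k}\eps_1 .
\]
The last condition can be met because $g_\ell\to g_0$ in $C^\infty$. Define
\[
G=\Big(1+\sum_kw_k(z)\Big)\Big(g_0+\sum_k\zeta_k(z)(g_{\ell_k}-g_0)\Big)+|dz|^2 .
\]
Both series converge in $C^\infty$, so $G$ is a smooth $\sigma$-invariant metric. For small $\eps_1$ it satisfies \eqref{GCC}, by Lemma \ref{control}. On $\Sp\times B_k$ it equals $(1+w_k)g_{\ell_k}+|dz|^2$. Hence \eqref{slab} provides functions $u_k\in\D(P_G)$, supported in $\mathcal K$, with
\begin{equation}\label{final}
\|u_k\|_{L^2}=1,\qquad\|(P_G-\mu_k^2)u_k\|_{L^2}\le e^{-\eps(\mu_k)\mu_k}.
\end{equation}
Together with \eqref{link}, this proves part 2. \qed

\subsection{End of the proof}

Replacing $\varphi(t)$ by $\inf_{s\ge t}\varphi(s)$ for large $t$, we may assume that $\varphi$ is non-decreasing. Take the metric just constructed, with
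\[
\eps(\mu)=\max\big(\mu^{-1/2},\ \varphi(e^{\sqrt\mu})^{-1/2}\big),
\]
and put $t_k=e^{\eps(\mu_k)\mu_k}\ge e^{\sqrt{\mu_k}}$. Then
\begin{equation}\label{times}
\frac{\varphi(t_k)\log t_k}{\mu_k}=\varphi(t_k)\,\eps(\mu_k)\ge\varphi(e^{\sqrt{\mu_k}})^{1/2}\to\infty .
\end{equation}

Write $\A=\A_G$. By \eqref{link} and \eqref{final}, there are unit vectors $\mathcal U_k\in\D(\A)$ with
\[
e_k:=\|(\A-i\mu_k)\mathcal U_k\|\le(\mu_kt_k)^{-1}.
\]
The operators $e^{t\A}$ and $\mathcal R=(1-\A)^{-1}$ are contractions. Duhamel's formula, and the identity $(1-i\mu)\mathcal R\,\mathcal U-\mathcal U=\mathcal R(\A-i\mu)\mathcal U$, give
\[
\|e^{t\A}\mathcal U_k-e^{it\mu_k}\mathcal U_k\|\le te_k,\qquad\|\mathcal R^j\mathcal U_k-(1-i\mu_k)^{-j}\mathcal U_k\|\le je_k .
\]
Consequently, for fixed $j$ and large $k$,
\[
\|e^{t_k\A}\mathcal R^j\|\ge|1-i\mu_k|^{-j}(1-\mu_k^{-1})-je_k\ge\tfrac12\mu_k^{-j}.
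\]
By \eqref{times}, the operators $(\varphi(t_k)\log t_k)^je^{t_k\A}\mathcal R^j$ are unbounded in norm. By the uniform boundedness principle, they are unbounded on some $\mathcal U\in H$. The solution with initial data $\mathcal R^j\mathcal U\in\D(\A^j)$ has the property stated in Theorem \ref{decay}. \qed

\section{Comments and further applications}

\paragraph{Internal damping, and comparison with unmixed conditions.}
Let $d\ge3$. The metric of Section 3 equals $G_0$ for $|z|\ge\delta$, so it defines a metric on $\Sp\times\mathbb T^n$ for a large flat torus $\mathbb T^n$. Choose a smooth $\sigma$-invariant function $b\ge0$ which vanishes on $\mathcal K$ and is positive outside $\mathcal V$. Consider
\[
\partial_t^2u-\Delta_Gu+b\,\partial_tu=0\qquad\text{on }\Sigma\times\mathbb T^n .
\]
By Lemma \ref{escape}, every geodesic of length $T$ in the closed manifold $\Sp\times\mathbb T^n$ meets $\{b>0\}$. The energy therefore decays exponentially on that manifold \cite{RT,Le2}. Restricting to odd or to even solutions, we see that it decays exponentially on $\Sigma\times\mathbb T^n$ under the pure Dirichlet condition, and also under the pure Neumann condition.

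Now impose the Dirichlet condition on $\partial\Sigma_D\times\mathbb T^n$ and the Neumann condition on $\partial\Sigma_N\times\mathbb T^n$. Since $bu_k=0$, the argument of Section 3.3 applies unchanged and gives the conclusion of Theorem \ref{decay}. The slow decay is thus caused by the change of boundary condition. It is not caused by the fact that the boundary is totally geodesic.

\paragraph{Observability of the wave and Schr\"odinger equations.}
Let $(M,G)$ be as in Theorem \ref{decay} and put $\omega=M\setminus\mathcal K$. Every ray of length $T$ meets $\omega$. Nevertheless, there are no $T_1$, $s\ge0$ and $C$ such that
\[
\|P_G^{-s}u\|_{L^2(M)}^2\le C\int_0^{T_1}\|\mathcal S(t)u\|_{L^2(\omega)}^2\,dt\qquad\text{for all }u\in L^2(M),
\]
either for $\mathcal S(t)=\cos(t\sqrt{P_G})$ or for $\mathcal S(t)=e^{itP_G}$.

Indeed, by \eqref{final} and the spectral theorem, $\mathcal S(t)u_k$ differs from a multiple of $u_k$ by at most $te^{-\sqrt{\mu_k}}$ in $L^2$. Since $u_k=0$ on $\omega$, the right-hand side is $O(e^{-2\sqrt{\mu_k}})$ for $u=u_k$. The left-hand side is at least $c\mu_k^{-4s}$. In particular, Lebeau's theorem \cite{Le1} that geometric control implies the controllability of the Schr\"odinger equation does not extend to the Zaremba condition.

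\paragraph{Propagation at the interface.}
By Lemma \ref{hemisphere}(b), the defect measure of $U_\ell$ in the zone $2r_0<r<\pi/3$ is carried by the meridians, with density proportional to $f_1(\theta)^2$. A meridian with $0<\theta<\pi/3$ belongs to its support and hits $p_1$ transversally. It is reflected into the meridian $\pi-\theta$, which does not belong to the support. So the support of a defect measure need not propagate through $\Gamma$, even at hyperbolic points. This should be compared with \cite{CR2}, where rays are allowed to cross $\Gamma$ at such points. Our examples do not satisfy the hypotheses of the main theorem of that paper, and none of its results is used here.

\paragraph{What remains open.}
Our examples have variable coefficients, and we do not know the worst rate of decay under \eqref{GCC} for the flat Laplacian. In dimension two we obtain the exponential lower bound only along a convergent sequence of metrics. In higher dimension, for a single metric, we reach every growth $e^{o(\mu)}$ of the resolvent, but not $e^{c\mu}$.

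\appendix

\section{Superposition of Gaussian beams}

We prove Lemma \ref{hemisphere}. Put $q(r)=e^{-i(r-\pi/2)}\sin r$, so that $\Re q=\sin^2r$. For small $\alpha$,
\[
\beta^\ell=e^{i\ell(r-\pi/2)}e^{\ell\Phi},\qquad\Phi(r,\alpha)=\log\big(1-q(r)(1-\cos\alpha)\big)=-\tfrac12q(r)\alpha^2+O(\alpha^4).
\]
The function $\Phi$ is holomorphic in $\alpha$. If $\eta$ is small, there are $c_0,C_0>0$ such that
\begin{equation}\label{gauss}
\Re\Phi(r,\alpha+is)\le-c_0\alpha^2+C_0s^2\qquad\text{for }r_0\le r\le\pi-r_0,\quad|\alpha|,|s|\le\eta .
\end{equation}

\paragraph{Proof of (a).}
The kernel $\kappa\beta^\ell$ is even in $\alpha$, so $B_\ell f$ is even in $\theta$. The Laplacian commutes with convolution in $\theta$, and
\begin{equation}\label{kernel}
(\Delta_{g^1}+\lambda^2)(\kappa\beta^\ell)=(\sin r)^{-2}(2\kappa'\partial_\alpha+\kappa'')\beta^\ell .
\end{equation}
The right-hand side is supported in $|\alpha|\ge\eta/2$. It is therefore negligible, by \eqref{gauss}.

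\paragraph{Proof of (b).}
Substitute $\alpha=\ell^{-1/2}x$ in \eqref{beam}. The function $\ell\Phi(r,\ell^{-1/2}x)$ converges to $-q(r)x^2/2$ together with all its derivatives in $r$, and these derivatives are $O(x^2)$ uniformly in $\ell$. By \eqref{gauss} and dominated convergence, $e^{-i\ell(r-\pi/2)}B_\ell f$ converges in $C^\infty(\mathcal B)$ to
\[
f(\theta)\,\frac1{\sqrt{2\pi}}\int e^{-qx^2/2}\,dx=q^{-1/2}f(\theta).
\]

\paragraph{Proof of (c).}
By Lemma \ref{spectrum},
\[
B_\ell f=\sum_{\nu\in\LL}f_\nu\,b_\nu(r)\cos\nu\theta,\qquad b_\nu(r)=\sqrt{\frac\ell{2\pi}}\int\kappa(\alpha)\beta(r,\alpha)^\ell e^{-i\nu\alpha}\,d\alpha .
\]
Put $\epsilon=\frac12\sin r_0$. All the estimates below are uniform in $\nu$ and in $r\in[r_0,\pi-r_0]$.

Suppose first that $\nu>\epsilon\ell$. Replace the segment $[-\eta/2,\eta/2]$, on which $\kappa=1$, by the three other sides of the rectangle whose lower side lies on $\Im\alpha=-s$. By \eqref{gauss}, the integrand is at most $e^{\ell(C_0s^2-\epsilon s)}$ on the lower side. On the vertical sides and on the rest of the support of $\kappa$, it is at most a constant times $e^{\ell(C_0s^2-c_0\eta^2/4)}$. A derivative in $r$ costs a factor $O(\ell)$. Fixing a small $s>0$, we obtain
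\begin{equation}\label{high}
|b_\nu|+|b_\nu'|\le Ce^{-c\ell}\qquad\text{for }\nu>\epsilon\ell .
\end{equation}

Suppose next that $\nu\le\epsilon\ell$, and put
\[
\mathcal L_\nu=\partial_r^2+\cot r\,\partial_r+v_\nu(r),\qquad v_\nu=\lambda^2-\frac{\nu^2}{\sin^2r}.
\]
By \eqref{kernel}, $|\mathcal L_\nu b_\nu|\le Ce^{-c\ell}$. Since $\beta(\pi-r,\alpha)=\overline{\beta(r,\alpha)}$ and the kernel is even in $\alpha$, the function $\Re b_\nu$ is even about $r=\pi/2$.

Both $\ell$ and $\nu$ belong to $\LL$, so $\ell-\nu$ is an \emph{even} non-negative integer. In terms of the Gegenbauer polynomial of that degree \cite[Section 4.7]{Sz}, the function
\[
(\sin r)^\nu\,C^{(\nu+1/2)}_{\ell-\nu}(\cos r)
\]
is annihilated by $\mathcal L_\nu$. It is even about $\pi/2$ and does not vanish there. Let $y_\nu$ be the multiple of it with $y_\nu(\pi/2)=\Re b_\nu(\pi/2)$.

The difference $y=\Re b_\nu-y_\nu$ has zero Cauchy data at $\pi/2$, and $|\mathcal L_\nu y|\le Ce^{-c\ell}$. Moreover $\frac34\lambda^2\le v_\nu\le\lambda^2$ and $|v_\nu'|\le C\lambda^2$. Gronwall's lemma applied to $(y')^2+v_\nu y^2$ gives
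\begin{equation}\label{low}
|\Re b_\nu-y_\nu|+|\Re b_\nu'-y_\nu'|\le Ce^{-c\ell}\qquad\text{for }\nu\le\epsilon\ell .
\end{equation}

Each function $y_\nu(r)\cos\nu\theta$ belongs to $H^1(\Sigma)$, vanishes at $\theta=\pi$, and has zero normal derivative at $\theta=0$. It solves the eigenvalue equation away from the poles, which have zero capacity. So it belongs to $\D(P_{g^1})$ and is an eigenfunction with eigenvalue $\lambda^2$. Set
\[
E_\ell f=\sum_{\nu\in\LL,\ \nu\le\epsilon\ell}f_\nu\,y_\nu(r)\cos\nu\theta .
\]
As $\sum|f_\nu|<\infty$, part (c) follows from \eqref{high} and \eqref{low}. \qed

\section{A tunnelling estimate}

We prove Lemma \ref{well} by Agmon's method \cite{Ag}. Let $\mu^2$ be the first Dirichlet eigenvalue of
\[
-W^{-1}\dive(W\nabla\,\cdot)+\lambda^2W^{-1}\qquad\text{in }L^2(B,W\,dz),
\]
and let $Y$ be a real normalized eigenfunction. The variational principle gives $\mu^2/\lambda^2\to1/\max W<1$ as $\lambda\to\infty$.

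Choose $\gamma>0$ with $2\gamma^2<1-1/\max W$, and put $\phi(z)=\gamma\,(|z-z_*|-\delta_*/4)_+$. Testing the equation against $e^{2\lambda\phi}Y$, we get
\[
\int_BW|\nabla(e^{\lambda\phi}Y)|^2+\int_B\big(\lambda^2-\mu^2W-\lambda^2W|\nabla\phi|^2\big)e^{2\lambda\phi}Y^2=0 .
\]
Outside $B(z_*,\delta_*/4)$ we have $W=1$, and the bracket is at least $\gamma^2\lambda^2$ for large $\lambda$. Inside that ball $\phi=0$, and the bracket is at least $-C\lambda^2$. Hence $\|e^{\lambda\phi}Y\|_{H^1(B)}\le C\lambda$. It follows that $Y$ is exponentially small in $H^1$ on $\{|z-z_*|\ge\delta_*/2\}$.

We take $Z=\zeta Y$, where $\zeta\in C_c^\infty(B)$ equals $1$ on $B(z_*,\delta_*/2)$. The error in the equation is a first order operator applied to $Y$ and supported in that region. The lemma follows. \qed

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton University Press, 1982.

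\bibitem{BLR} C. Bardos, G. Lebeau, J. Rauch, Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary, \emph{SIAM J. Control Optim.} 30 (1992), 1024--1065.

\bibitem{BW} D. Baskin, J. Wunsch, Resolvent estimates and local decay of waves on conic manifolds, \emph{J. Differential Geom.} 95 (2013); arXiv:1209.4883.

\bibitem{BLM} R. Bey, J.-P. Loh\'eac, M. Moussaoui, Singularities of the solution of a mixed problem for a general second order elliptic equation and boundary stabilization of the wave equation, \emph{J. Math. Pures Appl.} 78 (1999).

\bibitem{Bu} N. Burq, D\'ecroissance de l'\'energie locale de l'\'equation des ondes pour le probl\`eme ext\'erieur et absence de r\'esonance au voisinage du r\'eel, \emph{Acta Math.} 180 (1998), 1--29.

\bibitem{CZ} C. Castro, E. Zuazua, Concentration and lack of observability of waves in highly heterogeneous media, \emph{Arch. Ration. Mech. Anal.} 164 (2002), 39--72.

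\bibitem{CT} J. Cheeger, M. Taylor, On the diffraction of waves by conical singularities I, II, \emph{Comm. Pure Appl. Math.} 35 (1982).

\bibitem{CLO} P. Cornilleau, J.-P. Loh\'eac, A. Osses, Nonlinear Neumann boundary stabilization of the wave equation using rotated multipliers, arXiv:0710.1959.

\bibitem{CR1} P. Cornilleau, L. Robbiano, Carleman estimates for the Zaremba boundary condition and stabilization of waves, \emph{Amer. J. Math.} 136 (2014); arXiv:1110.5164.

\bibitem{CR2} P. Cornilleau, L. Robbiano, Exponential stabilization of waves for the Zaremba boundary condition, arXiv:2110.05986.

\bibitem{Fu} X. Fu, Stabilization of hyperbolic equations with mixed boundary conditions, \emph{Math. Control Relat. Fields} 5 (2015).

\bibitem{HW} L. Hillairet, J. Wunsch, On resonances generated by conic diffraction, arXiv:1706.07869.

\bibitem{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, 1985.

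\bibitem{KZ} V. Komornik, E. Zuazua, A direct method for the boundary stabilization of the wave equation, \emph{J. Math. Pures Appl.} 69 (1990), 33--54.

\bibitem{Le1} G. Lebeau, Contr\^ole de l'\'equation de Schr\"odinger, \emph{J. Math. Pures Appl.} 71 (1992), 267--291.

\bibitem{Le2} G. Lebeau, \'Equation des ondes amorties, in \emph{Algebraic and geometric methods in mathematical physics}, Kluwer, 1996, 73--109.

\bibitem{LR} G. Lebeau, L. Robbiano, Stabilisation de l'\'equation des ondes par le bord, \emph{Duke Math. J.} 86 (1997), 465--491.

\bibitem{Ph} T. G. Philbin, Making geometrical optics exact, \emph{J. Modern Opt.} 61 (2014).

\bibitem{Ra} J. Ralston, Gaussian beams and the propagation of singularities, in \emph{Studies in partial differential equations}, MAA Stud. Math. 23, 1982, 206--248.

\bibitem{RT} J. Rauch, M. Taylor, Exponential decay of solutions to hyperbolic equations in bounded domains, \emph{Indiana Univ. Math. J.} 24 (1974), 79--86.

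\bibitem{STZ} C. D. Sogge, J. A. Toth, S. Zelditch, About the blowup of quasimodes on Riemannian manifolds, \emph{J. Geom. Anal.} 21 (2011), 150--173.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal polynomials}, 4th edition, American Mathematical Society, 1975.

\end{thebibliography}

\end{document}
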